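# A one-page proof that the larger number game is the only obstruction to minimax

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holzman proved that a two-person win-lose game satisfies the minimax property, together with all its subgames, if and only if no subgame is the "larger number game". We give a short direct proof for strategy sets of any cardinality. Its only external ingredient is the separation theorem for convex sets. A duality gap yields an additive function on rectangles that is positive on the whole game. Shrinking the two sides of the rectangle alternately, while keeping this function positive, produces the larger number game.

## 1. Introduction

A *game* is a function $\pi:S\times T\to\{0,1\}$, where $S$ (the rows) and $T$ (the columns) are arbitrary nonempty sets. Row $s$ *beats* column $t$ if $\pi(s,t)=1$; otherwise $t$ beats $s$. A *subgame* is a restriction of $\pi$ to a nonempty rectangle $S'\times T'$.

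Let $\Delta(X)$ be the set of probability distributions on $X$ with at most countable support. Extend $\pi$ to $\Delta(S)\times\Delta(T)$ by taking expectations, and put

$$
\underline v=\sup_{p\in\Delta(S)}\ \inf_{t\in T}\pi(p,t),
\qquad
\overline v=\inf_{q\in\Delta(T)}\ \sup_{s\in S}\pi(s,q).
$$

Allowing mixed strategies in the inner infimum and supremum changes nothing, and always $\underline v\le\overline v$. The game has the *minimax property* if $\underline v=\overline v$. It is *totally minimax* if every subgame has the minimax property.

The *larger number game* (LNG) has $S=T=\mathbb N$, and $\pi(i,j)=1$ exactly when $i\ge j$.

**Theorem 1** (Holzman [6, Theorem 3.1]). *A game is totally minimax if and only if it has no subgame isomorphic to LNG.*

### Previous work

Hanneke, Livni and Moran [5] proved Theorem 1 for games of finite VC-dimension, and Holzman removed that assumption. His proof, the simplest earlier proof of the full theorem that I know of, has five stages.

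1. A minimax theorem is proved for countable games satisfying a closure condition. This uses von Neumann's theorem, compactness of $\{0,1\}^{\mathbb N}$, Prokhorov's theorem and a Borel selection.
2. A combinatorial argument deduces the case in which each strategy of one player beats only finitely many opposing strategies. This case is essentially Pták's lemma on convex means [8].
3. That case is used to simulate every pointwise limit of rows by a rational mixed strategy.
4. A second use of Prokhorov's theorem and a second Borel selection settle the countable case.
5. A construction from [5] reduces the general case to the countable one.

There is also an older theory built on Grothendieck's *double limit condition* [4]: $\lim_i\lim_j\pi(s_i,t_j)=\lim_j\lim_i\pi(s_i,t_j)$ whenever both sides exist. It links this condition to weak compactness, minimax theorems and Fubini's theorem for finitely additive measures; see [8, 10, 11, 13]. Recently d'Elbée and Gannon [1] proved such a Fubini theorem for $0/1$-valued functions, using Grothendieck's theorem and the Sobczyk–Hammer decomposition.

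The double limit condition is strictly stronger than the hypothesis of Theorem 1. The game on $\mathbb N\times\mathbb N$ in which the *smaller* number wins violates it, yet contains no LNG.

### What is new

The contribution is the proof in Section 2. It treats all games at once and builds the copy of LNG directly. It needs no preliminary special case, countable reduction, compactness, weak convergence, measurable selection or Ramsey argument. It does not even use the finite minimax theorem.

Step 1, which obtains finitely additive strategies by separation, is classical; for such strategies see [2, 3, 7, 12]. It applies to every game, including LNG. The new part is Steps 2–4, which use only linearity and monotonicity. Step 3 is an exhaustion argument of the kind familiar from the Hahn decomposition. Growing a sequence while preserving a positivity condition is in the spirit of Pták's lemma.

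Section 3 contains three complements, none of which is needed for Theorem 1.

## 2. Proof of Theorem 1

In LNG we have $\pi(p,j)\to0$ as $j\to\infty$ for every $p$, and $\pi(i,q)\to1$ as $i\to\infty$ for every $q$. So $\underline v=0$ and $\overline v=1$, which proves "only if".

For the converse it suffices to show that **every game with $\underline v<\overline v$ contains LNG**, since this can be applied to any subgame. Fix such a game, and write

$$
S_t=\{s\in S: s\text{ beats }t\},\qquad T_s=\{t\in T: t\text{ beats }s\}.
$$

### Step 1. Two means

Let $\ell^\infty(X)$ be the space of bounded real functions on $X$, with the supremum norm. A *mean* on $X$ is a monotone linear functional $f\mapsto\int f\,d\mu$ on $\ell^\infty(X)$ with $\int 1\,d\mu=1$. Write $\int_A f\,d\mu=\int \mathbf 1_Af\,d\mu$ and $\mu(A)=\int\mathbf 1_A\,d\mu$. The integral sign is only notation, and no question of measurability arises.

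We use the Hahn–Banach separation theorem [9, Theorem 3.4(a)]: *if $U$ and $K$ are disjoint nonempty convex subsets of a real normed space and $U$ is open, then some linear functional $L$ satisfies $L(u)<L(f)$ for all $u\in U$ and $f\in K$.*

**Lemma.** *If $K\subseteq\ell^\infty(X)$ is nonempty and convex, and $\sup f\ge c$ for all $f\in K$, then some mean $\mu$ satisfies $\int f\,d\mu\ge c$ for all $f\in K$.*

*Proof.* Separate $U=\{u:\sup u<c\}$ from $K$ by $L$. If $h\ge0$, then $c-1-nh\in U$ for all $n\in\mathbb N$. Since $L$ is bounded above on $U$, this forces $L(h)\ge0$. Thus $L$ is monotone and nonzero, so $L(1)>0$, and we may rescale to get $L(1)=1$. The constants below $c$ lie in $U$, so $L\ge c$ on $K$. ∎

Apply the Lemma to $\{\pi(\cdot,q):q\in\Delta(T)\}$ with $c=\overline v$, and to $\{1-\pi(p,\cdot):p\in\Delta(S)\}$ with $c=1-\underline v$. These sets contain the functions $\mathbf 1_{S_t}$ and $\mathbf 1_{T_s}$, respectively. We obtain means $\mu$ on $S$ and $\nu$ on $T$ such that

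$$
\mu(S_t)\ge\overline v\quad\text{for all }t,
\qquad
\nu(T_s)\ge1-\underline v\quad\text{for all }s. \tag{1}
$$

### Step 2. The excess of a rectangle

For $A\subseteq S$ and $B\subseteq T$, define

$$
D(A,B)=\int_B\mu(A\cap S_t)\,d\nu(t)+\int_A\nu(B\cap T_s)\,d\mu(s)-\mu(A)\nu(B).
$$

The two integrals are the shares of $A\times B$ that the two players claim to win, each using their own order of integration. So $D$ is the amount by which their claims exceed the total.

By linearity, $D$ is finitely additive in $A$ and in $B$. By (1),

$$
D(S,T)\ge\overline v+(1-\underline v)-1>0. \tag{2}
$$

Each of the two integrals is at most $\mu(A)\nu(B)$, so $D(A,B)$ is at most the other one. Hence, with $\sup\emptyset=0$,

$$
D(A,B)\le\sup_{t\in B}\mu(A\cap S_t),
\qquad
D(A,B)\le\sup_{s\in A}\nu(B\cap T_s). \tag{3}
$$

### Step 3. Shrinking one side

**Claim.** *Suppose $D(A,B)>0$. Then:*

*(a) there are $t\in B$ and $A'\subseteq A\cap S_t$ with $D(A',B)>0$;*

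*(b) there are $s\in A$ and $B'\subseteq B\cap T_s$ with $D(A,B')>0$.*

*Proof.* By symmetry it suffices to prove (a). Suppose it fails, and fix $0<\delta<D(A,B)$.

Let $C\subseteq A$ satisfy $D(C,B)>\delta$. By (3), some $t\in B$ has $\mu(C\cap S_t)>\delta$. Since (a) fails, $D(C\cap S_t,B)\le0$. By additivity, the set $C'=C\setminus S_t$ therefore satisfies

$$
D(C',B)>\delta\qquad\text{and}\qquad\mu(C')<\mu(C)-\delta .
$$

Starting from $C=A$ and repeating this more than $1/\delta$ times, we reach a set on which $\mu$ is negative. This is impossible. ∎

### Step 4. Alternating

Put $A_0=S$ and $B_0=T$, so that $D(A_0,B_0)>0$ by (2). Given $D(A_{n-1},B_{n-1})>0$, apply (a) and then (b) to obtain

$$
\begin{aligned}
&t_n\in B_{n-1}, && A_n\subseteq A_{n-1}\cap S_{t_n}, && D(A_n,B_{n-1})>0,\\
&s_n\in A_n, && B_n\subseteq B_{n-1}\cap T_{s_n}, && D(A_n,B_n)>0 .
\end{aligned}
$$

If $i\ge j$, then $s_i\in A_j\subseteq S_{t_j}$. If $i<j$, then $t_j\in B_i\subseteq T_{s_i}$. Thus $\pi(s_i,t_j)=1$ exactly when $i\ge j$. This pattern forces the $s_i$ to be distinct, and likewise the $t_j$. They form a copy of LNG, and Theorem 1 is proved. ∎

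## 3. Complements

### 3.1. Avoiding Hahn–Banach

The means can be replaced by von Neumann's finite minimax theorem and a diagonal subsequence. Steps 3 and 4 stay the same.

For a finite nonempty $F\subseteq T$, the subgame on $S\times F$ has finitely many distinct rows, and its value is at least $\overline v$. So some finitely supported $p$ has $p(S_t)\ge\overline v$ for all $t\in F$. The symmetric statement holds for the other player. As in [5, 6], we can therefore choose finitely supported $p_n,q_n$ inductively so that, whenever $m<n$,

$$
p_n(S_t)\ge\overline v\quad(t\in\operatorname{supp}q_m),
\qquad
q_n(T_s)\ge1-\underline v\quad(s\in\operatorname{supp}p_m).
$$

Replace $S$ and $T$ by the unions of these supports, keeping the numbers $\underline v,\overline v$. The Boolean algebras $\mathcal A$ and $\mathcal B$ generated by the sets $S_t$ and by the sets $T_s$ are now countable.

Pass to a subsequence along which $\mu(A)=\lim p_n(A)$ and $\nu(B)=\lim q_n(B)$ exist for all $A\in\mathcal A$ and $B\in\mathcal B$. Then (1) holds. Pass to a further subsequence along which

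$$
D(A,B)=\lim_n\Big[\sum_{t\in B}q_n(t)\,\mu(A\cap S_t)+\sum_{s\in A}p_n(s)\,\nu(B\cap T_s)\Big]-\mu(A)\nu(B)
$$

exists for all such $A,B$. This $D$ is additive in each variable and satisfies (2). The two sums are at most $\mu(A)q_n(B)$ and $p_n(A)\nu(B)$, respectively, and both bounds tend to $\mu(A)\nu(B)$. This gives (3). Steps 3 and 4 now apply verbatim to sets in $\mathcal A$ and $\mathcal B$.

### 3.2. Bounded real payoffs

Additivity, (3) and Steps 3–4 use no relation between the families $(S_t)$ and $(T_s)$. For any two families and any two means with $D(S,T)>0$, they give sequences with $s_i\in S_{t_j}$ for $i\ge j$ and $t_j\in T_{s_i}$ for $i<j$. This yields a quantitative form of an extension of Theorem 1 due to Hanneke, reported in [6, Remark 3.3].

**Theorem 2.** *Let $\pi:S\times T\to\mathbb R$ be bounded, and let $0<\gamma<\overline v-\underline v$. Then there are $a\in\mathbb R$ and sequences $(s_i)$, $(t_j)$ such that*

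$$
\pi(s_i,t_j)>a+\gamma\quad(i\ge j),\qquad \pi(s_i,t_j)\le a\quad(i<j).
$$

*Proof.* After adding a constant, assume $\pi\ge\gamma$. Take $\mu,\nu$ as in Step 1, so that $\int\pi(s,t)\,d\mu(s)\ge\overline v$ for all $t$ and $\int\pi(s,t)\,d\nu(t)\le\underline v$ for all $s$. The iterated integrals

$$
I(f)=\iint f\,d\mu\,d\nu,\qquad J(f)=\iint f\,d\nu\,d\mu
$$

are means on $S\times T$ with $I(\pi)\ge\overline v$ and $J(\pi)\le\underline v$.

Choose $0<\varepsilon<\overline v-\underline v-\gamma$ and an integer $N$ with $\pi\le N\varepsilon$. For $0\le x\le N\varepsilon$ we have $x\le\varepsilon\sum_{k=0}^{N-1}\mathbf 1[x>k\varepsilon]\le x+\varepsilon$. Hence

$$
\varepsilon\sum_{k=0}^{N-1}\Big(I(\mathbf 1[\pi-\gamma>k\varepsilon])-J(\mathbf 1[\pi>k\varepsilon])\Big)\ge I(\pi)-\gamma-J(\pi)-\varepsilon>0 .
$$

So some $a=k\varepsilon$ satisfies $I(\mathbf 1[\pi>a+\gamma])+J(\mathbf 1[\pi\le a])-1>0$. This says that $D(S,T)>0$ for the families $S_t=\{s:\pi(s,t)>a+\gamma\}$ and $T_s=\{t:\pi(s,t)\le a\}$. Apply Steps 3 and 4. ∎

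Conversely, such sequences span a subgame with $\underline v\le a$ and $\overline v\ge a+\gamma$, by the argument used for LNG. So these patterns are the only obstructions to total minimax for bounded payoffs.

### 3.3. Holzman's sufficient condition for countable games

Our proof bypasses the other principal result of [6], which was stage 1 of the original proof. For completeness we derive it from the Lemma, including its attainment statements.

**Theorem 3** ([6, Theorem 2.2]). *Let $\pi$ be a win-lose game with $S$ and $T$ countably infinite. Call a set of columns* beaten *if a single row beats all its members. Suppose that the union of every increasing sequence of beaten sets is beaten. Then*

$$
\max_{p\in\Delta(S)}\ \inf_{q\in\Delta(T)}\pi(p,q)=\inf_{q\in\Delta(T)}\ \max_{p\in\Delta(S)}\pi(p,q).
$$

*Proof.* We first show that for every mean $\mu$ on $S$ there is $p\in\Delta(S)$ with

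$$
\pi(p,t)\ge\mu(S_t)\quad\text{for all }t. \tag{4}
$$

Enumerate $S=\{s_1,s_2,\dots\}$. Let $\mathcal U_i$ consist of the finite (possibly empty) unions of sets $S_t$ with $t\in T_{s_i}$. Define set functions

$$
\mu_0=\mu,\qquad \mu_i(A)=\sup_{U\in\mathcal U_i}\mu_{i-1}(A\cap U).
$$

Since $\mathcal U_i$ is closed under finite unions, each $\mu_i$ is finitely additive, and $0\le\mu_i\le\mu_{i-1}$ with equality $\mu_i=\mu_{i-1}$ on $\mathcal U_i$.

We claim that the finitely additive limit $\rho=\lim_i\mu_i$ is zero. For $U\in\mathcal U_i$ we have $\rho(S\setminus U)\le\mu_i(S)-\mu_{i-1}(U)$, which can be made arbitrarily small by the choice of $U$. So whenever $\rho(A)>0$, some $t\in T_{s_i}$ has $\rho(A\cap S_t)>0$. If $\rho(S)>0$, we can thus choose $t_i\in T_{s_i}$ successively with $\rho(S_{t_1}\cap\dots\cap S_{t_i})>0$. Every set $\{t_1,\dots,t_i\}$ is then beaten. Their union is not, because $t_i$ beats $s_i$ for each $i$. This contradiction shows that $\rho=0$.

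Hence $\mu=\sum_i\lambda_i$, where $\lambda_i=\mu_{i-1}-\mu_i\ge0$, and $p(s_i)=\lambda_i(S)$ defines a probability distribution. Since $\lambda_i(S_t)=0$ for $t\in T_{s_i}$, we have $\lambda_i(S_t)\le p(s_i)\pi(s_i,t)$ for all $t$. Summing over $i$ gives (4).

Applied to the mean in (1), which exists in every game, (4) gives $p$ with $\inf_t\pi(p,t)\ge\overline v$. This proves the equality and attainment on the left.

Finally, fix $q$ and put $c=\sup_s\pi(s,q)$. Apply the Lemma to $K=\{\pi(\cdot,q)\}$, and then apply (4) to the resulting mean. The series $\pi(\cdot,q)=\sum_tq(t)\mathbf 1_{S_t}$ converges uniformly, so $c\le\sum_tq(t)\mu(S_t)\le\pi(p,q)$. Thus the maximum on the right is attained too. ∎
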